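\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hh}{\tfrac12}
\newcommand{\dd}{\,\text{\rm d}}
\newcommand{\ov}{\overline}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\title[Differences of zeros of the Riemann zeta-function]{Mollifiers, reproducing kernels and the differences \\ of zeros of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{abstract}
The pair correlation conjecture implies that every interval contains a positive proportion of the normalized differences of zeros of the Riemann zeta-function. Far from the origin, Montgomery's formula proves this only for intervals of length greater than $1$, and the Alternative Hypothesis makes it false for some intervals of any length less than $1/2$. Assuming the generalized Riemann hypothesis, we prove it for every interval $\big(\beta,\, \beta+\frac23+\frac{1}{20\beta^2}\big)$ with $\beta\geq1$. More generally, we prove it for $(x,y)$ whenever $K_{3/2}(x,y)<0$, where $K_a$ is the reproducing kernel of the Paley-Wiener functions of type $\pi a$ that vanish at the origin. The same kernel bounds the proportion of zeros that have a neighbor at any prescribed distance. This bound tends to $2/3$ at infinity and to the Conrey-Ghosh-Gonek constant $8/27$ at the origin. As a consequence, the nontrivial optimal pair correlation bounds of Carneiro, Chandee, Littmann and Milinovich are never attained by the zeros.
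\end{abstract}

\maketitle

\section{Introduction}

Let $\rho=\hh+i\gamma$ and $\rho'=\hh+i\gamma'$ run over the nontrivial zeros of the Riemann zeta-function $\zeta(s)$, repeated according to multiplicity. Our theorems assume the generalized Riemann hypothesis for Dirichlet $L$-functions (GRH).\footnote{A machine-checked proof of this hypothesis has been announced by Alp\"oge; see the account in \cite[\S4]{Q}. We have not examined it, and we keep GRH as an assumption.} We write $L=\log T$, we let $N(T)\sim TL/2\pi$ be the number of zeros with $0<\gamma\le T$, and we consider
\[
N(T,\beta):=\sum_{\substack{0<\gamma,\gamma'\le T\\ 0<\gamma'-\gamma\le 2\pi\beta/L}}1 .
\]
With $S(x)=\sin (\pi x)/(\pi x)$, Montgomery \cite{M} conjectured that
\begin{equation}\label{PCC}
N(T,\beta)\sim N(T)\int_0^\beta\big\{1-S(x)^2\big\}\dd x
\end{equation}
for each fixed $\beta>0$. Two qualitative statements are contained in \eqref{PCC}. The normalized differences $(\gamma'-\gamma)L/2\pi$ should occur with positive frequency in every interval, and they should not concentrate at any point. Both statements are open. This paper makes progress on each of them, at all distances from the origin.

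\subsection{The reach of Montgomery's formula} Call $R\in L^1(\R)$ {\it admissible} if it is real, continuous, and its Fourier transform is supported in $[-1,1]$. For such $R$, Montgomery's formula states that, on the Riemann hypothesis (RH),
\begin{equation}\label{Mont}
\lim_{T\to\infty}\frac1{N(T)}\sum_{0<\gamma,\gamma'\le T}R\Big(\frac{(\gamma'-\gamma)L}{2\pi}\Big)\frac{4}{4+(\gamma'-\gamma)^2}=R(0)+\mc M(R),
\end{equation}
where $\mc M(R)=\int_\R R(x)\{1-S(x)^2\}\dd x$. Gallagher \cite{G} used \eqref{Mont} to bound $N(T,\beta)$, and Carneiro, Chandee, Littmann and Milinovich \cite{CCLM} found the best admissible majorants and minorants for every $\beta$. Their bounds show that a distant interval of fixed length greater than $1$ contains a positive proportion of the differences.

\smallskip

Their work also shows why the length $1$ appears. By the quadrature formula \cite[Lemma 16]{CCLM}, the functional $\mc M$ is represented on admissible functions by a positive discrete measure whose gaps and masses both tend to $1$ at infinity. Hence \eqref{Mont} and the positivity of the counting measure cannot exclude that the large differences all lie close to a progression with spacing $1$.

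\smallskip

A deeper obstruction occurs at the length $1/2$. The Alternative Hypothesis, which has not been disproved, places the normalized differences near $\hh\Z$; see \cite{LR}.

\subsection{The kernel $K_a$ and the main results} For $a>0$ and real $x,y$ define
\begin{equation}\label{kernel}
K_a(x,y):=a\,\big\{S(a(x-y))-S(ax)\,S(ay)\big\}.
\end{equation}
This is the reproducing kernel for the space of square integrable entire functions of exponential type at most $\pi a$ that vanish at the origin. The density in \eqref{PCC} is $K_1(x,x)$. We show that the differences of the zeros are constrained by the kernel with $a=3/2$.

\begin{theorem}\label{thm_support}
Assume GRH. If $0<x<y$ and $K_{3/2}(x,y)<0$, then
\[
\liminf_{T\to\infty}\frac{N(T,y)-N(T,x)}{N(T)}>0 .
\]
In particular, for every fixed $\beta\ge1$ and all large $T$,
\begin{equation}\label{twothirds}
N\Big(T,\,\beta+\frac23+\frac1{20\beta^2}\Big)-N(T,\beta)\gg_\beta N(T).
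\end{equation}
\end{theorem}

No assumption on the multiplicities of the zeros is made. To state the second result, let $N^\flat(T,\beta,\varepsilon)$ be the number of $\gamma\in(0,T]$ for which some ordinate $\gamma'$ satisfies $|(\gamma'-\gamma)L/2\pi-\beta|\le\varepsilon$.

\begin{theorem}\label{thm_atoms}
Assume GRH. For every $\beta>0$,
\begin{equation}\label{atoms}
\lim_{\varepsilon\to0}\,\limsup_{T\to\infty}\frac{N^\flat(T,\beta,\varepsilon)}{N(T)}\le\frac{K_1(\beta,\beta)}{K_{3/2}(\beta,\beta)}=\frac23\cdot\frac{1-S(\beta)^2}{1-S(3\beta/2)^2}.
\end{equation}
\end{theorem}

As $\beta\to\infty$ the right-hand side of \eqref{atoms} tends to $2/3$, whereas the bound supplied by the two-delta problem \cite[Theorem 4]{CCLM} tends to the trivial value $1$. As $\beta\to0$ it tends to $8/27$, the bound of Conrey, Ghosh and Gonek \cite{CGG2} for the proportion of multiple zeros. For small positive $\beta$ the two-delta bound, which treats $\beta$ and $-\beta$ together, remains the better one.

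\smallskip

Theorem \ref{thm_support} also shows that the inequalities obtained from \eqref{Mont} always lose a positive amount. This applies in particular to the extremal functions of \cite[Theorem 5]{CCLM}.

\begin{corollary}\label{cor_strict}
Assume GRH. Let $\beta>0$, and let $R^\pm$ be admissible functions, not identically zero, with $R^-\le\chi_{[-\beta,\beta]}\le R^+$. Then
\[
\hh\mc M(R^-)<\liminf_{T\to\infty}\frac{N(T,\beta)}{N(T)}\le\limsup_{T\to\infty}\frac{N(T,\beta)}{N(T)}<\hh\mc M(R^+).
\]
For the first inequality we assume, as in \cite{CCLM}, that the number of pairs with $0<\gamma=\gamma'\le T$ is asymptotic to $N(T)$.
\end{corollary}

\noindent{\sc Remark.} These results fall short of the main problems in the subject. They give no asymptotic formula for $N(T,\beta)$, and they do not disprove the Alternative Hypothesis. The number $3/2$ arises as $1+\theta$, where $T^\theta$ is the length of a mollifier. The value $a=2$, which we cannot reach, corresponds to the Alternative Hypothesis: $K_2(x,y)$ vanishes at each pair of distinct points of $\hh\Z$.

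\subsection{A mean value formula} For $0<\theta<\hh$ let $\mc W_\theta$ be the class of smooth functions $w:\R\to\C$ with compact support in $(-1,\theta)$ such that
\begin{equation}\label{gevrey}
\widetilde w(z):=\int_\R w(\xi)e^{z\xi}\dd\xi\ll_w\exp\big(|\re z|-|\im z|^{2/3}\big).
\end{equation}
For $w\in\mc W_\theta$ put
\[
M(s)=\sum_{n\ge1}\frac{\mu(n)}{n^s}\,w\Big(\frac{\log n}{L}\Big)\qquad\text{and}\qquad Y_x(t)=\zeta\Big(\frac12+it+\frac{2\pi ix}{L}\Big)M\Big(\frac12+it\Big).
\]
For real $x$ we attach to $w$ a function $\varphi_x=\varphi_x^w$ on $[-1,\theta]$. It is defined by
\begin{equation}\label{phi}
\varphi_x(\xi)=-w'(\xi)-2\pi ix\,w(\xi)\qquad(0\le\xi\le\theta),
\end{equation}
and on $[-1,0)$ it is the constant for which $\int_{-1}^\theta\varphi_x=0$. Writing $e(x)=e^{2\pi ix}$, we set
\[
m_x=m_x(w)=\int_{-1}^\theta\varphi_x(\xi)\,e(x\xi)\dd\xi .
\]

\begin{theorem}\label{thm_mean}
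Assume GRH. Fix $0<\theta<\hh$, $w\in\mc W_\theta$, $0<\tau\le1$ and $x,y\in\R$. As $T\to\infty$,
\begin{align}
\frac1{\tau N(T)}\sum_{0<\gamma\le\tau T}Y_x(\gamma)&\longrightarrow m_x,\label{first}\\
\frac1{\tau N(T)}\sum_{0<\gamma\le\tau T}Y_x(\gamma)\ov{Y_y(\gamma)}&\longrightarrow m_x\,\ov{m_y}+e^{-\pi i(x-y)}K_1(x,y)\int_{-1}^\theta\varphi_x(\xi)\,\ov{\varphi_y(\xi)}\dd\xi.\label{second}
\end{align}
\end{theorem}

In this form the zeta-function and the mollifier occupy the adjacent intervals $[-1,0]$ and $[0,\theta]$. This allows us to solve the two extremal problems behind Theorems \ref{thm_support} and \ref{thm_atoms} in terms of $K_{1+\theta}$.

\subsection{Related results} For intervals that contain the origin, more is known. Bondarenko and Heap \cite{BH} proved under RH that the normalized gaps between consecutive zeros have lower limit at most $1/2$. Durkan and Pearce-Crump \cite{DP} obtained, also under RH, a positive proportion of gaps below $1/2+\varepsilon$; see also Lamzouri \cite{La}. In these results a multiple zero counts as a small gap, and they give no information on intervals that avoid the origin.

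\smallskip

Our method for Theorem \ref{thm_mean} is that of Conrey, Ghosh and Gonek \cite{CGG1,CGG2}. Theorem \ref{thm_atoms} extends their argument for simple zeros to positive distances. Bui and Heath-Brown \cite{BHB} proved the result of \cite{CGG2} under RH alone, and Xu \cite{X} has recently returned to that problem. First moments such as \eqref{first} were evaluated by Benli, Elma and Ng \cite{BEN}. We compute the main terms by writing the mollifier as an average of reciprocals of $\zeta$, as Conrey and Snaith do in \cite{CS}.

\smallskip

The idea of detecting a second zero through the sign of a mollified product of values of Hardy's function appears in the work of Bui, Goldston, Milinovich and Montgomery \cite{BGMM} on gaps between distinct zeros. To obtain a positive proportion from such a sign we bound all moments of $Y_x$. That argument follows the ideas of Selberg and Soundararajan \cite{So}, and it is related to the tail bounds of Rodgers \cite{R}.

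\smallskip

Section \ref{sec_mean} contains the proof of Theorem \ref{thm_mean}, and Section \ref{sec_tail} the moment bound. The extremal problems are solved in Section \ref{sec_hilbert}, and the main results are deduced in Section \ref{sec_proofs}.

\section{Mollified sums over the zeros}\label{sec_mean}

Here we prove Theorem \ref{thm_mean}. Let $\alpha_1,\alpha_2$ be fixed and purely imaginary, and let $M_1,M_2$ be the mollifiers attached to $w_1,w_2\in\mc W_\theta$. Put
\[
F(s)=\zeta\Big(s+\frac{\alpha_1}L\Big)M_1(s)\,\zeta\Big(1-s+\frac{\alpha_2}L\Big)M_2(1-s).
\]
The sum in \eqref{second} is $\sum F(\rho)$ with $\alpha_1=2\pi ix$, $\alpha_2=-2\pi iy$, $w_1=w$ and $w_2=\ov w$. We abbreviate $\mc E=T^{1/2+\theta+\varepsilon}$, where $\varepsilon>0$ is so small that $\mc E=o(T)$. We shall use the inversion formula
\begin{equation}\label{inversion}
w(\xi)=\frac1{2\pi i}\int_{(b)}\widetilde w(z)e^{-z\xi}\dd z,
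\end{equation}
which holds on every vertical line.

\subsection{Reduction to exponential sums} Let $c=1+1/L$. For $A=1$ and $A=\zeta'/\zeta$ define
\[
I_A(U)=\frac1{2\pi i}\int_{c+i}^{c+iU}A(s)F(s)\dd s .
\]
Let $I_A^*(U)$ be the same integral with $(\alpha_1,w_1,\alpha_2,w_2)$ replaced by $(\ov{\alpha_2},\ov{w_2},\ov{\alpha_1},\ov{w_1})$. For $1\le\im s\le 2T$, RH gives $F(s)\ll T^{\theta+\varepsilon}$ on the critical line and $F(s)\ll\mc E$ for $1-c\le\re s\le c$.

\smallskip

Choose $U=\tau T+O(1)$ at distance $\gg1/L$ from every ordinate, and integrate $F\zeta'/\zeta$ around the rectangle $1-c\le\re s\le c$, $1\le\im s\le U$. On the left side we use $\zeta(s)=\chi(s)\zeta(1-s)$ in the form
\[
\frac{\zeta'}\zeta(s)=\frac{\chi'}\chi(s)-\frac{\zeta'}\zeta(1-s),\qquad-\frac{\chi'}\chi(s)=\log\frac{\im s}{2\pi}+O\Big(\frac1{\im s}\Big),
\]
and we move the term with $\chi'/\chi$ to the critical line. This gives
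\begin{equation}\label{contour}
\sum_{0<\gamma\le\tau T}F(\rho)=\frac1{2\pi}\int_1^UF(\hh+it)\log\frac t{2\pi}\dd t+I_{\zeta'/\zeta}(U)+\ov{I^*_{\zeta'/\zeta}(U)}+O(\mc E).
\end{equation}
We also have
\begin{equation}\label{I1}
\frac1{2\pi}\int_1^VF(\hh+it)\dd t=I_1(V)+O(\mc E)\qquad(1\le V\le2T),
\end{equation}
and the left-hand side of \eqref{I1} is $O(\mc E)$ if $V\le T^{1/2}$.

\smallskip

We now recall \cite[Lemma 2]{CGG2}. Suppose that $a(n)$ and $b(k)$ are bounded by fixed powers of the divisor function and of the logarithm, and that $T^{1/2}\le V\le2T$. Then
\[
\frac1{2\pi i}\int_{c+i}^{c+iV}\chi(1-s)\sum_{n\ge1}\frac{a(n)}{n^s}\sum_{k\le T^\theta}\frac{b(k)}{k^{1-s}}\dd s=\sum_{k\le T^\theta}\frac{b(k)}k\sum_{n\le kV/2\pi}a(n)\,e\Big(\!-\frac nk\Big)+O(\mc E).
\]
Apply the functional equation to $\zeta(1-s+\alpha_2/L)$, and translate $s$ by $\alpha_2/L$ at a cost of $O(\mc E)$. We obtain
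\begin{equation}\label{IJ}
I_1(V)=J(0,V)+O(\mc E),\qquad I_{\zeta'/\zeta}(V)=L\,\frac{\partial J}{\partial u}(0,V)+O(\mc E),
\end{equation}
where, by \eqref{inversion},
\begin{equation}\label{J}
J(u,V)=\frac1{2\pi i}\int_{(r+1)}\widetilde w_1(z_1)\sum_k\frac{\mu(k)}{k^{1-\alpha_2/L}}\,w_2\Big(\frac{\log k}L\Big)\sum_{n\le kV/2\pi}\frac{a(n)}{n^{\alpha_2/L}}\,e\Big(\!-\frac nk\Big)\dd z_1 .
\end{equation}
Here $r=|\alpha_1|+|\alpha_2|+2$, and $a(n)$ is now the multiplicative function defined by
\[
\mc A(s)=\sum_{n\ge1}\frac{a(n)}{n^s}=\frac{\zeta(s+\alpha_1/L)\,\zeta(s-\alpha_2/L)\,\zeta(s+u/L)}{\zeta(s)\,\zeta(s+z_1/L)}.
\]
The function $J$ is entire in $u$. All estimates below are uniform for $|u|\le1$, so they may be differentiated at $u=0$.

\subsection{The use of GRH} Let $\mc A_p$ be the Euler factor of $\mc A$ at $p$, and put
\[
G_k(s)=\prod_{p\mid k}\Big(1-\frac p{(p-1)\mc A_p(s)}\Big).
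\]

\begin{lemma}\label{lem_twist}
Assume GRH. For squarefree $k\le T$, for $k\le X\le T^2$, $|u|\le1$ and $\re z_1=r+1$,
\[
\sum_{n\le X}\frac{a(n)}{n^{\alpha_2/L}}\,e\Big(\!-\frac nk\Big)=\frac1{2\pi i}\oint_{|s-1|=r/L}\mc A(s)G_k(s)\frac{X^{s-\alpha_2/L}}{s-\alpha_2/L}\dd s+O\big((kX)^{1/2}(T|z_1|)^\varepsilon\big).
\]
\end{lemma}

\begin{proof}
Split the sum according to $d=(n,k)$, and write $n=d\ell$ and $k=dq$. Then $(\ell,q)=1$, and
\[
e\Big(\!-\frac\ell q\Big)=\frac1{\phi(q)}\sum_{\psi\,({\rm mod}\,q)}g(\ov\psi)\,\psi(-\ell).
\]
The Gauss sums satisfy $|g(\psi)|\le q^{1/2}$, and $g(\psi_0)=\mu(q)$ for the principal character. The series $\sum_\ell a(d\ell)\psi(\ell)\ell^{-s}$ equals the quotient defining $\mc A(s)$, with $L(\cdot,\psi)$ in place of $\zeta$, multiplied by one factor for each $p\mid d$. These factors are holomorphic and $O(1)$ for $\re s\ge\hh$.

By GRH the series is therefore holomorphic for $\re s\ge\hh+\varepsilon$, apart from poles inside $|s-1|=r/L$ when $\psi=\psi_0$. It is $\ll(T|z_1||s|)^\varepsilon$ there if $|s-1|\gg1$. Perron's formula evaluates the sum over $\ell\le X/d$ with an error $O(X^{1/2}(T|z_1|)^\varepsilon)$, and summing over $\psi$ and $d$ gives the stated error term.

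The principal characters replace $e(-n/k)$ by $\mu(q)/\phi(q)=\prod_{p\mid k,\,p\nmid n}(1-p)^{-1}$. At a prime $p\mid k$ this changes the Euler factor $\mc A_p$ to $\mc A_p-1-1/(p-1)$. The resulting Dirichlet series is $\mc A(s)G_k(s)$.
\end{proof}

The error term of Lemma \ref{lem_twist} contributes $O(\mc E)$ to \eqref{J}. In the main term we put $s=1-\sigma/L$ with $|\sigma|=r$, and we apply \eqref{inversion} to $w_2$ on the line $\re z_2=r+1$. Since $G_p(s)=a(p)p^{-s}-p^{-1}+O(p^{-3/2})$, the sum over $k$ becomes
\begin{equation}\label{ksum}
\sum_k\mu(k)\,k^{s-1-z_2/L}\,G_k(s)=\frac{\zeta(1+(\sigma+z_2)/L)}{\mc A(1+z_2/L)}\,\Pi ,
\end{equation}
where $\Pi$ is an Euler product whose factors are uniformly $1+O(p^{-4/3})$. When all the shifts vanish, we have $\mc A_p(1)=(1-1/p)^{-1}$ and $G_p(1)=0$, and each factor of $\Pi$ equals $1$. Hence $\Pi$ is bounded, and $\Pi\to1$ for fixed $z_1,z_2$ as $T\to\infty$.

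\smallskip

For fixed $z\neq0$ we have $\zeta(1+z/L)\sim L/z$. For $\re z\ge1$ we have $\zeta(1+z/L)\ll L$ and $1/\zeta(1+z/L)\ll|z|^2/L$. Thus the product of $\mc A(s)/L$ and \eqref{ksum} is bounded by a polynomial in $|z_1|$ and $|z_2|$. It follows that $J(u,V)\ll V+\mc E$. By dominated convergence,
\begin{equation}\label{Jlimit}
\frac{2\pi}UJ(u,U)\longrightarrow\frac1{(2\pi i)^2}\int_{(r+1)}\int_{(r+1)}\widetilde w_1(z_1)\,\widetilde w_2(z_2)\,\Phi(u)\dd z_1\dd z_2,
\end{equation}
where
\begin{equation}\label{Phi}
\Phi(u)=\frac{(z_2+\alpha_1)(z_2-\alpha_2)(z_2+u)}{z_2(z_1+z_2)}\cdot\frac1{2\pi i}\oint_{|\sigma|=r}\frac{e^{-\sigma-\alpha_2}\,\sigma(\sigma-z_1)}{(\sigma-\alpha_1)(\sigma+\alpha_2)(\sigma-u)(\sigma+z_2)}\dd\sigma .
\end{equation}
By \eqref{I1}, \eqref{IJ} and integration by parts, the first term on the right of \eqref{contour} is $LJ(0,U)+O(T)$. Consequently $(\tau N(T))^{-1}\sum F(\rho)$ converges to the double integral in \eqref{Jlimit} with $\Phi(u)$ replaced by
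\[
\Psi=\Phi(0)+\Phi'(0)+\Phi_*'(0).
\]
Here $\Phi_*$ is $\Phi$ with the indices $1$ and $2$ interchanged.

\subsection{Proof of Theorem \ref{thm_mean}} Write
\[
\alpha=\alpha_1+\alpha_2,\qquad P_j=z_j-\alpha_j,\qquad Q=\frac{P_1P_2}{z_1+z_2},\qquad D(v)=\frac{1-e^{-v}}v .
\]
The expression \eqref{Phi} is continuous in $\alpha_1$ and $\alpha_2$, so in evaluating it we may suppose that $\alpha_1\alpha_2\alpha\neq0$. We use the identities
\[
(z_1+\alpha_2)(z_2+\alpha_1)=P_1P_2+\alpha(z_1+z_2),\qquad z_1(z_2+\alpha_1)=z_2P_1+\alpha_1(z_1+z_2).
\]
The residues at $\sigma=-\alpha_2$, $\sigma=\alpha_1$ and $\sigma=u$ then give, for small $u$,
\[
\Phi(u)=\Big(1+\frac u{z_2}\Big)\bigg\{\Big(1+\frac Q\alpha\Big)\frac{\alpha_2}{\alpha_2+u}-\frac{e^{-\alpha}Q}\alpha\,\frac{\alpha_1}{\alpha_1-u}\bigg\}+u\,e^{-\alpha_2}\Big(\frac Q{\alpha_1\alpha_2}+\frac{P_2}{\alpha_2z_2}\Big)+O(u^2).
\]
Therefore $\Phi(0)=1+D(\alpha)Q$. Since $1/z_2-1/\alpha_2=-P_2/(\alpha_2z_2)$, we also have
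\[
\Phi'(0)=-D(\alpha_2)\frac{P_2}{z_2}+D(\alpha)\frac Q{z_2}-Q\Big(\frac1{\alpha\alpha_2}+\frac{e^{-\alpha}}{\alpha\alpha_1}-\frac{e^{-\alpha_2}}{\alpha_1\alpha_2}\Big).
\]
The last bracket and its counterpart in $\Phi_*'(0)$ add up to $D(\alpha_1)D(\alpha_2)$. Hence
\begin{equation}\label{Psi}
\Psi=\Big(1-D(\alpha_1)\frac{P_1}{z_1}\Big)\Big(1-D(\alpha_2)\frac{P_2}{z_2}\Big)+\big\{D(\alpha)-D(\alpha_1)D(\alpha_2)\big\}\Big(Q+\frac{P_1P_2}{z_1z_2}\Big).
\end{equation}

Put $f_j=-w_j'-\alpha_jw_j$. By \eqref{inversion}, integration against $\widetilde w_j(z_j)$ turns $P_je^{-z_j\xi}$ into $f_j(\xi)$. It therefore turns $1$ into $w_j(0)$ and $P_j/z_j$ into $\int_0^\theta f_j$, and the double integration turns $Q$ into $\int_0^\theta f_1f_2$. Now take $\alpha_1=2\pi ix$, $\alpha_2=-2\pi iy$, $w_1=w$ and $w_2=\ov w$. We have
\[
D(2\pi ix)=\int_{-1}^0e(x\xi)\dd\xi=e^{-\pi ix}S(x)\qquad\text{and}\qquad\int_0^\theta\varphi_x(\xi)e(x\xi)\dd\xi=w(0),
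\]
so that
\begin{equation}\label{m}
m_x=w(0)-e^{-\pi ix}S(x)\int_0^\theta\varphi_x(\xi)\dd\xi .
\end{equation}
The first term of \eqref{Psi} thus gives $m_x\ov{m_y}$. The expression in braces is $e^{-\pi i(x-y)}K_1(x,y)$, and the last factor gives $\int_{-1}^\theta\varphi_x\ov{\varphi_y}$. This proves \eqref{second}.

\smallskip

For \eqref{first}, repeat the argument with the factor $\zeta(s+\alpha_1/L)M_1(s)$ deleted from $F$. There is then no integral over $z_1$, and the effect on $\mc A$ and on \eqref{Phi} is that of setting $z_1=\alpha_1$. Thus $\Phi(0)+\Phi'(0)=1-D(\alpha_2)P_2/z_2$. The integrand of $I^*_{\zeta'/\zeta}$ is now an absolutely convergent Dirichlet series with no constant term, so that integral is $O(L^3)$. By \eqref{m} we obtain the complex conjugate of \eqref{first}. \qed

\section{Moments of the mollified zeta-function}\label{sec_tail}

\begin{lemma}\label{lem_tail}
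Assume RH. Fix $w\in\mc W_\theta$, $0<\tau<1$ and $B,p\ge1$. Then
\[
\sum_{\tau T<\gamma\le T}\ \sup_{x\in\C,\ |x|\le B}|Y_x(\gamma)|^p\ll N(T).
\]
\end{lemma}

\begin{proof}
Let $n(t)$ be the number of ordinates with $|\gamma-t|\le1/L$, and let
\[
Y^*(t)=\sup\big|\zeta(\hh+it+z/L)\,M(\hh+it+iv/L)\big|,
\]
the supremum being over complex $z$ with $|z|\le8B$ and real $v$ with $|v|\le1$. The sum in the lemma is at most $L\int_{\mc I}n(t)Y^*(t)^p\dd t$, where $\mc I=[\tau T/2,2T]$. It suffices to construct an integer-valued function $k(t)$ on $\mc I$ such that
\begin{equation}\label{goal}
n(t)+Y^*(t)\le e^{Ck(t)}\qquad\text{and}\qquad{\rm meas}\{t\in\mc I:k(t)=k\}\ll T\,C^kk^{-k/2}.
\end{equation}
Here and below $C$ denotes a constant independent of $k$ and $T$.

\smallskip

\noindent{\it Step 1: Selberg's formula.} For an integer $k$ with $8B\le k\le L/4$, put $X=T^{1/2k}$ and $\sigma_k=\hh+2k/L$. Define
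\[
\mc P(t)=\sum_{2\le n<X^2}\frac{\Lambda_X(n)}{n^{\sigma_k+it}\log n},\qquad\mc Q(t)=\frac1{\log X}\sum_{2\le n<X^2}\frac{\Lambda_X(n)}{n^{\sigma_k+it}},
\]
where $\Lambda_X(n)=\Lambda(n)\min\{1,\log(X^2/n)/\log X\}$. Under RH, for $\sigma\ge\sigma_k$ and $t\asymp T$, we have \cite[\S14.21]{T}
\[
\frac{\zeta'}\zeta(\sigma+it)=-\sum_{n<X^2}\frac{\Lambda_X(n)}{n^{\sigma+it}}+O\Big(X^{1/2-\sigma}\big(|\mc Q(t)|\log X+L\big)\Big).
\]
Integration over $\sigma$ gives
\begin{equation}\label{selberg}
\log|\zeta(\sigma_k+it)|=\re\mc P(t)+O\big(|\mc Q(t)|+k\big).
\end{equation}
Each zero counted by $n(t)$ contributes $\gg L/k$ to $\sum_\rho\re(\sigma_k+it-\rho)^{-1}=\re(\zeta'/\zeta)(\sigma_k+it)+O(L)$, a sum of positive terms. Hence
\begin{equation}\label{count}
n(t)\ll|\mc Q(t)|+k .
\end{equation}

\smallskip

\noindent{\it Step 2: Good points.} Let $h(v)=k+(1+v^2)^{1/4}$. Call $t$ {\it $k$-good} if the two functions
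\[
f(v)=\mc P(t+v/L)-\mc P(t)\qquad\text{and}\qquad f(v)=\mc Q(t+v/L)
\]
both satisfy $|f(v)|\le h(v)$ for all real $v$. For fixed $v$, each of $f(v)$ and $f'(v)$ is a Dirichlet polynomial $\sum b(n)n^{-it}$ supported on prime powers below $X^2$. With $\ell$ running over primes, its coefficients satisfy
\[
\sum_\ell\Big(\sum_{j\ge1}|b(\ell^j)|\Big)^2\ll\log(2+|v|).
\]
The $k$-th power of such a polynomial has length at most $T$. By the mean value theorem for Dirichlet polynomials, its $2k$-th moment over $\mc I$ is $\ll T$ times the moment obtained on replacing the $\ell^{-it}$ by independent random variables uniform on the unit circle. Group the terms by primes. Hoeffding's inequality then bounds the latter moment by $(Ck\log(2+|v|))^k$.

Since $|h'|\le h$ and $f/h$ tends to zero at infinity,
\[
\sup_v\Big|\frac{f(v)}{h(v)}\Big|^{2k}\le C^k\int_\R\frac{|f(v)|^{2k}+|f'(v)|^{2k}}{h(v)^{2k}}\dd v .
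\]
We have $h(v)^2\ge k^2+|v|$ and $\log(2+|v|)\ll(k^2+|v|)^{1/4}$. So the set of $t\in\mc I$ that are not $k$-good has measure
\[
\ll T(Ck)^k\int_\R(k^2+|v|)^{-3k/4}\dd v\ll T\,C^kk^{-k/2}.
\]
For $k=\lfloor L/4\rfloor$ the number $X$ is bounded, and every $t$ is $k$-good. Let $k(t)$ be the least $k\ge8B$ for which $t$ is $k$-good. The second assertion in \eqref{goal} follows.

\smallskip

\noindent{\it Step 3: The bound at a good point.} Let $t$ be $k$-good. Then $n(t)\ll k$ by \eqref{count}, and \eqref{selberg} gives
\begin{equation}\label{flat}
|\zeta(\sigma_k+it+iv/L)|=\exp\big(\re\mc P(t)+O(k+|v|^{1/2})\big)\qquad(|v|\le2T^{1/2}).
\end{equation}
Under RH the modulus of the completed zeta-function increases along horizontal lines as one moves away from the critical line. By Stirling's formula and \eqref{flat},
\begin{equation}\label{zeta_up}
|\zeta(\hh+it+z/L)|\le\exp\big(\re\mc P(t)+O(k)\big)\qquad(|z|\le8B).
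\end{equation}
Under RH we also have $1/\zeta(s)\ll(T+|s|)^C$ for $\re s\ge\hh+1/L$; see \cite[\S13.2]{MV}. So \eqref{inversion} and a shift of the contour give
\[
M(s)=\frac1{2\pi i}\int_{(2k)}\frac{\widetilde w(z)}{\zeta(s+z/L)}\dd z\qquad(\re s=\hh).
\]
Take $s=\hh+it+iv/L$ with $|v|\le1$. By \eqref{gevrey}, the range $|\im z|>T^{1/2}$ contributes $O(\exp(-T^{1/4}))$. This remains negligible after multiplication by $\zeta\ll T$. By \eqref{gevrey} and \eqref{flat}, the remaining range contributes at most
\[
\exp\big(\!-\re\mc P(t)+O(k)\big)\int_\R\exp\big(C|\eta|^{1/2}-|\eta|^{2/3}\big)\dd\eta .
\]
Multiplying by \eqref{zeta_up}, we find that $Y^*(t)\le e^{Ck}$. This proves \eqref{goal}.
\end{proof}

\section{Reproducing kernels and two extremal problems}\label{sec_hilbert}

\subsection{An orthogonal decomposition} Let $\mc H_\theta$ be the space of functions in $L^2[-1,\theta]$ with integral zero, with the usual inner product. Let $\epsilon_x$ be the orthogonal projection of $\xi\mapsto e(-x\xi)$ onto $\mc H_\theta$. A direct calculation gives
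\[
\langle\epsilon_y,\epsilon_x\rangle=e^{\pi i(\theta-1)(x-y)}K_{1+\theta}(x,y).
\]
We have $\mc H_\theta=\mc H_0\oplus\mc U_\theta$, where $\mc U_\theta$ consists of the elements that are constant on $[-1,0)$. Let $u_x$ be the component of $\epsilon_x$ in $\mc U_\theta$. Applying the last formula to both $\theta$ and $0$, we obtain
\begin{equation}\label{split}
K_1(x,y)+e^{\pi i(x-y)}\langle u_y,u_x\rangle=e^{\pi i\theta(x-y)}K_{1+\theta}(x,y).
\end{equation}

Let $\mc V_\theta$ be the Sobolev space of functions $w\in H^1[0,\theta]$ with $w(\theta)=0$. The definitions of $\varphi_x^w$ and $m_x(w)$ extend continuously to $\mc V_\theta$. Solving the differential equation \eqref{phi} shows that $w\mapsto\varphi_x^w$ is a bijection from $\mc V_\theta$ to $\mc U_\theta$. Moreover,
\begin{equation}\label{reproduce}
m_x(w)=\langle\varphi_x^w,u_x\rangle .
\end{equation}

The restrictions to $[0,\theta]$ of the functions in $\mc W_\theta$ are dense in $\mc V_\theta$. To see this, extend $w$ to an $H^1$ function supported in $[-\hh,\theta]$, translate it slightly to the left, and convolve it with a narrow bump function of Gevrey order $4/3$. The result satisfies \eqref{gevrey}.

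\subsection{The problem at one point}

\begin{lemma}\label{lem_one}
Let $\beta>0$. There is a $w\in\mc V_\theta$ such that
\[
\frac{|m_\beta|^2}{|m_\beta|^2+K_1(\beta,\beta)\|\varphi_\beta\|^2}=1-\frac{K_1(\beta,\beta)}{K_{1+\theta}(\beta,\beta)},
\]
and no nonzero $w$ gives a larger value.
\end{lemma}

\begin{proof}
By \eqref{reproduce} we have $|m_\beta|\le\|u_\beta\|\|\varphi_\beta\|$, with equality when $\varphi_\beta=u_\beta$. The largest value of the quotient is therefore $\|u_\beta\|^2/(\|u_\beta\|^2+K_1(\beta,\beta))$. Now apply \eqref{split} with $x=y=\beta$.
\end{proof}

\subsection{The problem at two points} Fix $0<x<y$, and define a continuous sesquilinear form on $\mc V_\theta$ by
\[
\mc B(w_1,w_2)=e^{\pi i(x-y)}\,m_x(w_1)\,\ov{m_y(w_2)}+K_1(x,y)\,\langle\varphi_x^{w_1},\varphi_y^{w_2}\rangle .
\]

\begin{lemma}\label{lem_two}
The form $\mc B$ is Hermitian. Suppose that $K_1(x,y)\neq0$, and that $K_a(x,y)<0$ for some $a$ with $1<a<1+\theta$. Then $\mc B(w,w)<0$ for some $w\in\mc W_\theta$.
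\end{lemma}

\begin{proof}
Put $W=\hh w(0)+\int_0^\theta w$. From \eqref{m} we get
\[
e^{\pi ix}m_x=w(0)\big(\cos\pi x-S(x)\big)+2iW\sin\pi x,
\]
and hence
\[
\im\big(e^{\pi i(x-y)}m_x\ov{m_y}\big)=2\pi(x-y)\,K_1(x,y)\,\re\big(w(0)\ov W\big).
\]
From \eqref{phi} and $\re\int_0^\theta w\,\ov{w'}=-\hh|w(0)|^2$ we get
\[
\im\langle\varphi_x,\varphi_y\rangle=-2\pi(x-y)\,\re\big(w(0)\ov W\big).
\]
Thus $\mc B(w,w)$ is always real, and $\mc B$ is Hermitian. By density, it remains to find $w\in\mc V_\theta$ with $\mc B(w,w)<0$.

\smallskip

\noindent{\it Case 1: $K_1(x,y)<0$.} Let $w(\xi)=n^{-1}\eta(\xi)\sin n\xi$, where $\eta\not\equiv0$ is real, smooth and supported in $(0,\theta)$. As $n\to\infty$ we have $m_x,m_y\to0$ and $\langle\varphi_x,\varphi_y\rangle\to\hh\int\eta^2$. So $\mc B(w,w)<0$ for large $n$.

\smallskip

\noindent{\it Case 2: $K_1(x,y)>0$.} By continuity there is a $\theta_0\in(0,\theta)$ with $K_{1+\theta_0}(x,y)=0$. Let $u_x,u_y$ be the vectors belonging to $\theta_0$, and choose $w_0\in\mc V_{\theta_0}$ with $\varphi_x^{w_0}=u_y$. Extending $w_0$ by zero, we regard it as an element of $\mc V_\theta$. By \eqref{reproduce} and \eqref{split},
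\[
\mc B(w_0,w_0)=\big\{e^{\pi i(x-y)}\langle u_y,u_x\rangle+K_1(x,y)\big\}\,\langle u_y,\varphi_y^{w_0}\rangle=0,
\]
and $|m_x(w_0)|=|\langle u_y,u_x\rangle|=K_1(x,y)\neq0$.

Since $y\neq0$, we can choose $w_1\in\mc V_\theta$ such that $\varphi_y^{w_1}$ is supported in $(\theta_0,\theta)$ and $m_y(w_1)\neq0$. The functions $\varphi_x^{w_0}$ and $\varphi_y^{w_1}$ have disjoint supports, so
\[
\mc B(w_0,w_1)=e^{\pi i(x-y)}m_x(w_0)\,\ov{m_y(w_1)}\neq0 .
\]
As $\mc B$ is Hermitian and $\mc B(w_0,w_0)=0$, the choice $w=w_0+\lambda w_1$ gives $\mc B(w,w)<0$ for a suitable small $\lambda\in\C$.
\end{proof}

\section{Differences between the zeros of $\zeta(s)$}\label{sec_proofs}

\subsection{Proof of Theorem \ref{thm_support}} The function $K_1$ is real analytic and not identically zero. After shrinking the interval $(x,y)$ slightly, we may therefore assume that $K_1(x,y)\neq0$. For $\theta<\hh$ close enough to $\hh$, Lemma \ref{lem_two} provides $w\in\mc W_\theta$ with $\mc B(w,w)<0$.

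\smallskip

Hardy's function $Z(t)=e^{i\vartheta(t)}\zeta(\hh+it)$ is real, and $\vartheta'(t)=\hh L+O(1)$ for $t\asymp T$. For $T/2<\gamma\le T$ we thus have
\[
\Xi(\gamma):=Z\Big(\gamma+\frac{2\pi x}L\Big)Z\Big(\gamma+\frac{2\pi y}L\Big)|M(\rho)|^2=\big(e^{\pi i(x-y)}+O(1/L)\big)\,Y_x(\gamma)\ov{Y_y(\gamma)} .
\]
Theorem \ref{thm_mean} and Lemma \ref{lem_tail} give
\[
\sum_{T/2<\gamma\le T}\Xi(\gamma)=\big(\hh\mc B(w,w)+o(1)\big)N(T)\qquad\text{and}\qquad\sum_{T/2<\gamma\le T}\Xi(\gamma)^2\ll N(T).
\]
By the Cauchy-Schwarz inequality, $\Xi(\gamma)<0$ for $\gg N(T)$ of these zeros. For each of them $Z$ changes sign between $\gamma+2\pi x/L$ and $\gamma+2\pi y/L$. So there is an ordinate $\gamma'$ with $x<(\gamma'-\gamma)L/2\pi<y$. We have $\gamma'\le T$ for all but $O(L)$ of the zeros $\gamma$, and the first assertion follows.

\smallskip

For \eqref{twothirds}, take $x=\beta$ and $y=\beta+\frac23(1+\delta)$ with $\delta=3/(40\beta^2)$. Then
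\[
S\big(\tfrac32(x-y)\big)=-\frac{\sin\pi\delta}{\pi(1+\delta)}\le-0.9\,\delta<-\frac{0.06}{\beta^2},\qquad\big|S\big(\tfrac32x\big)S\big(\tfrac32y\big)\big|\le\frac4{9\pi^2\beta^2}<\frac{0.05}{\beta^2}.
\]
Hence $K_{3/2}(x,y)<0$. \qed

\subsection{Proof of Theorem \ref{thm_atoms}} Fix $\theta<\hh$, $0<\tau<1$, and $w\in\mc W_\theta$ with $m_\beta\neq0$. Let $\varepsilon<1$. If $\gamma$ is counted by $N^\flat(T,\beta,\varepsilon)$, then $Y_x(\gamma)=0$ for some $x$ with $|x-\beta|\le\varepsilon$. Cauchy's estimate for the derivative then gives
\[
|Y_\beta(\gamma)|\le\varepsilon\sup_{|x|\le\beta+2}|Y_x(\gamma)|.
\]
By Lemma \ref{lem_tail}, such zeros contribute $O(\varepsilon N(T))$ to $\sum_{\tau T<\gamma\le T}Y_\beta(\gamma)$. Apply the Cauchy-Schwarz inequality to the remaining terms of this sum. By Theorem \ref{thm_mean},
\[
1-\limsup_{T\to\infty}\frac{N^\flat(T,\beta,\varepsilon)}{N(T)}\ge\frac{(1-\tau)\,|m_\beta|^2}{|m_\beta|^2+K_1(\beta,\beta)\|\varphi_\beta\|^2}-O(\varepsilon),
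\]
where the implied constant does not depend on $\varepsilon$. Let $\varepsilon\to0$ and then $\tau\to0$. Next let $w$ approach the extremal function of Lemma \ref{lem_one}, and finally let $\theta\to\hh$. This gives \eqref{atoms}. \qed

\subsection{Proof of Corollary \ref{cor_strict}} Let $R$ be either of $R^\pm$. It is entire, of exponential type at most $2\pi$, and bounded on $\R$. If $\nu(t)$ counts its zeros in $|z|\le t$, Jensen's formula gives $\int_1^X\nu(t)t^{-1}\dd t\le4X+O(\log X)$.

\smallskip

The real zeros of $R$ outside $[-\beta,\beta]$ have even order. If every distant closed interval of length $0.9$ contained one, we would have $\nu(t)\ge4.4\,t-O(1)$, which is impossible. So there is a closed interval of length $0.9$, disjoint from $[-\beta-1,\beta+1]$, on which $|R|$ is bounded below by a positive constant. By \eqref{twothirds} and the symmetry between $\gamma$ and $\gamma'$, this interval contains $\gg N(T)$ normalized differences.

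\smallskip

Let $N^*(T)\ge N(T)$ be the number of pairs with $0<\gamma=\gamma'\le T$. In \eqref{Mont} we keep these pairs, the pairs with normalized difference in $[-\beta,\beta]\setminus\{0\}$, and the pairs just found. All other terms have a known sign. For some $c_0>0$ we obtain
\begin{align*}
R^+(0)+\mc M(R^+)&\ge R^+(0)\frac{N^*(T)}{N(T)}+\frac{2N(T,\beta)}{N(T)}+c_0+o(1),\\
R^-(0)+\mc M(R^-)&\le R^-(0)\frac{N^*(T)}{N(T)}+\frac{2N(T,\beta)}{N(T)}-c_0+o(1).
\end{align*}
The corollary follows. \qed

\end{document}
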